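\documentclass{article}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bigo}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\bf\large A SHORT PROOF OF THE INDUCTIVE BERRY--ESSEEN THEOREMS FOR STEIN AND ZERO BIAS COUPLINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Chen, Goldstein and R\"ollin proved Berry--Esseen theorems for Stein couplings and for zero bias couplings that need not be bounded. We prove both by one short argument, under weaker hypotheses and with an explicit constant. Capping the rate function makes the best constant $M$ finite, and one use of the Stein equation then gives $M\le M/2+C$. We also give short proofs of sharper forms of their two applications: the optimal rate for isolated vertices in the Erd\H{o}s--R\'enyi graph with any fixed number of edges, and the rate conjectured by Fulman for Jack measure.
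\end{abstract}

\section{Introduction}

We give a short, self-contained proof of the two main results of \citet{CGR}, a paper we refer to as CGR. Those results bound the Kolmogorov distance between a standardized variable $W$ and a standard normal variable $Z$. They carry the inductive method of \citet{Bolthausen}, and its size bias version in \citet{Goldstein13}, over to general couplings.

The method of \citet{Stein} computes $\E h(W)-\E h(Z)$ as $\E\{f'(W)-Wf(W)\}$, where $f$ solves
\begin{equation}\label{stein}
f'(w)-wf(w)=h(w)-\E h(Z).
\end{equation}
A coupling serves to rewrite $\E\{Wf(W)\}$. The triple $(W,W',G)$ is a \emph{Stein coupling} \citep{ChenRollin} if
\begin{equation}\label{sc}
\E\{Wf(W)\}=\E\{Gf(W')-Gf(W)\},
\end{equation}
and, for $W$ of mean zero, $W^*$ has the \emph{$W$-zero bias distribution} \citep{GoldsteinReinert} if
\begin{equation}\label{zb}
\E\{Wf(W)\}=\Var(W)\,\E f'(W^*).
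\end{equation}
Each identity is required whenever its expectations exist.

\begin{description}[leftmargin=0cm]
\item[General Framework.] As in CGR, $\theta\mapsto\PP_\theta$ is a probability kernel from a measurable parameter space $\Theta$ to a sample space $(\Omega,\cF)$, and random variables are measurable functions of $(\theta,\omega)$. The variable of interest $Y$ has mean $\mu_\theta$ and variance $\sigma_\theta^2$ under $\PP_\theta$. We put $W=(Y-\mu_\theta)/\sigma_\theta$, or $W=0$ if $\sigma_\theta=0$, and
\[
\delta(\theta)=\sup_{z\in\R}\bigl|\PP_\theta[W\le z]-\PP[Z\le z]\bigr|.
\]
\end{description}

The aim is a bound $\delta(\theta)\le C/r_\theta$ for a given rate function $r$. The structural assumption is that $Y$ is close to a variable $V$ which, given a $\sigma$-algebra that controls the coupling, is a copy of $Y$ at a random parameter $\Psi$. From this CGR derive an inequality between $\delta(\theta)$ and a weighted average of $\delta(\Psi)$. Since $\Theta$ is not ordered, ordinary induction does not solve it. They solve it in a separate lemma (their Lemma~4.1), which changes the measure and constructs an infinite sequence of parameters whose growth contradicts an additional hypothesis on $r$. They then rework the estimates for zero bias couplings.

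Our observation is that the hypotheses are preserved, with the same constants, when $r$ is replaced by $r\wedge N$. For this capped rate the best constant $M$ is trivially finite. The bound with constant $M$ says that $V$, suitably scaled, behaves as if it had a bounded conditional density at the scale $M/(r_\theta\wedge N)$. Smoothing at that very scale gives $M\le M/2+C$, with $C$ free of $N$. No recursion remains to be solved, so the lemma, the weights and the additional hypothesis all disappear.

The tools have known sources. Linear smoothing and conditioning on the smaller problem are used as in \citet{Bolthausen} and CGR. Making a best constant finite by truncation, and then bounding it in terms of itself, is the device of \citet{Raic} for sums of independent vectors. A smoothing width proportional to the unknown bound appears in \citet{CRX}. That paper and \citet{Goldstein22} also work with identities that extend \eqref{sc}, the latter expressly to include \eqref{zb}.

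\subsection{Abstract approximation theorems}

We keep the numbering of the conditions in CGR. Conditions other than the first are imposed for each $\theta$ in the set $\cS$ defined there, and the constants implied by $\bigo(\cdot)$ do not depend on $\theta\in\cS$. We write $\E\{X;F\}$ for $\E\{X\I_F\}$. The majorants $\ov G$, $\ov D$ and $\ov B$ are non-negative.

\begin{enumerate}[label=\bfseries(G\arabic*)]
\item The function $r\colon\Theta\to(0,\infty)$ is measurable, $\ov r>0$, and $\sigma_\theta>0$ on $\cS=\{\theta: r_\theta>\ov r\}$.

\item $(W,W',G)$ is a Stein coupling under $\PP_\theta$.

\item With $D=W'-W$,
\[
\E_\theta\bigl|\E_\theta(1-GD\mid W)\bigr|=\bigo(r_\theta^{-1}),\qquad
\E_\theta\{(1+|W|)|G|D^2\}=\bigo(r_\theta^{-1}).
\]

\item There are a $\sigma$-algebra $\cF_\theta\subset\cF$, $\cF_\theta$-measurable variables $\ov G$ and $\ov D$, and an event $F_{\theta,1}\in\cF$ on which $|G|\le\ov G$ and $|D|\le\ov D$, such that
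\[
\E_\theta\{|G|D^2;F_{\theta,1}^c\}=\bigo(r_\theta^{-2}),\qquad
\E_\theta\{\ov G\,\ov D^2\}=\bigo(r_\theta^{-1}).
\]

\item There are an $\cF_\theta$-measurable element $\Psi$ of $\Theta$, a variable $V$ and an event $F_{\theta,2}\in\cF_\theta$ such that
\begin{equation}\label{law}
\PP_\theta[V\in\cdot\mid\cF_\theta](\omega)=\PP_{\Psi(\theta,\omega)}[Y\in\cdot\,]
\qquad\text{for }\omega\in F_{\theta,2},
\end{equation}
and $\E_\theta\{|G|D^2;F_{\theta,2}^c\}=\bigo(r_\theta^{-2})$.

\item There is an $\cF_\theta$-measurable $\ov B$ with $|Y-V|\le\sigma_\theta\ov B$ on $F_{\theta,1}$ and $\E_\theta\{\ov G\,\ov D^2\ov B;F_{\theta,2}\}=\bigo(r_\theta^{-2})$.

\item Almost surely under $\PP_\theta$, with non-random implied constants, $r_\theta/r_\Psi=\bigo(1)$ on $F_{\theta,2}$ and $\sigma_\theta/\sigma_\Psi=\bigo(1)$ on $F_{\theta,2}\cap\{\Psi\in\cS\}$.
\end{enumerate}

\begin{theorem}\label{thm1}
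Under \textup{(G1)--(G7)} there is a constant $C$ such that $\delta(\theta)\le C/r_\theta$ for all $\theta\in\Theta$.
\end{theorem}

For zero bias couplings the conditions are as follows.

\begin{enumerate}[label=\bfseries(Z\arabic*)]
\item Condition (G1) holds.

\item $W^*$ has the $W$-zero bias distribution under $\PP_\theta$.

\item With $D=W^*-W$, there are a $\sigma$-algebra $\cF_\theta\subset\cF$, an $\cF_\theta$-measurable $\ov D$, and an event $F_{\theta,1}\in\cF$ on which $|D|\le\ov D$, such that
\[
\E_\theta\{|D|;F_{\theta,1}^c\}=\bigo(r_\theta^{-2}),\qquad
\E_\theta\{|DW|+\ov D\}=\bigo(r_\theta^{-1}).
\]

\item There are an $\cF_\theta$-measurable $\Psi$, a variable $V$ and $F_{\theta,2}\in\cF_\theta$ satisfying \eqref{law} and $\E_\theta\{|D|;F_{\theta,2}^c\}=\bigo(r_\theta^{-2})$.

\item There is an $\cF_\theta$-measurable $\ov B$ with $|Y-V|\le\sigma_\theta\ov B$ on $F_{\theta,1}$ and $\E_\theta\{\ov D\,\ov B;F_{\theta,2}\}=\bigo(r_\theta^{-2})$.
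\end{enumerate}

\begin{theorem}\label{thm2}
Under \textup{(Z1)--(Z5)} and \textup{(G7)} there is a constant $C$ such that $\delta(\theta)\le C/r_\theta$ for all $\theta\in\Theta$.
\end{theorem}

These are Theorems 1.1 and 1.2 of CGR with two hypotheses removed. Their (G7) also requires $r_\Psi/r_\theta=\bigo(1)$ on $F_{\theta,2}\cap\{\Psi\in\cS\}$, and their (Z5) also requires $\E_\theta\{\ov D^2;F_{\theta,2}\}=\bigo(r_\theta^{-2})$. Both theorems are proved in Section~\ref{sec:proof}, which does not depend on Sections~\ref{sec:er} and~\ref{sec:jack}.

\subsection{Applications}

The first example in CGR is the number $Y$ of isolated vertices in a graph chosen uniformly from those with $n$ labelled vertices and $m$ edges. By a long verification of (G1)--(G7) they obtain the bound $C/r_{n,m}$, where
\[
r_{n,m}=\frac{\sigma_{n,m}^3}{\mu_{n,m}(1+m^2/n^2)}.
\]
It turns out that this example needs no coupling.

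\begin{theorem}\label{thm3}
Let $n\ge3$ and $0<m<\binom n2$. Then $Y$ is distributed as a sum of independent Bernoulli variables. If $\sigma_{n,m}>0$, then
\[
\delta(n,m)\le\frac1{\sigma_{n,m}}\le\frac1{r_{n,m}}.
\]
\end{theorem}

As CGR point out, the argument of \citet{Englund} gives $\delta\ge0.087/\max(3,\sigma)$ for integer valued variables. So the order $1/\sigma_{n,m}$ is optimal whenever $\sigma_{n,m}\ge3$, whereas $r_{n,m}$ is of smaller order than $\sigma_{n,m}$ when $m/n$ tends to $0$ or $\infty$.

The second example concerns Jack$_\alpha$ measure, $\alpha>0$. It gives a partition $\Lambda$ of $n$ the probability
\[
\frac{\alpha^n n!}{\prod_{x\in\Lambda}(\alpha a(x)+l(x)+1)(\alpha a(x)+l(x)+\alpha)},
\]
where $a(x)$ and $l(x)$ count the boxes of the diagram to the right of and below the box $x$. The box in row $i$ and column $j$ has $\alpha$-content $\alpha(j-1)-(i-1)$. The sum $Y$ of all the $\alpha$-contents has mean zero and variance $\alpha\binom n2$.

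\citet{Fulman04} conjectured the Kolmogorov bound $C\max(1/\sqrt n,\sqrt\alpha/n)$ for $\alpha\ge1$, and \citet{FulmanGoldstein} proved its Wasserstein analogue. CGR obtained the conjectured rate for $\alpha\ge n^{1+\eps}$, with a constant depending on $\eps$. \citet{CRT} obtained it in that range and for $\alpha\le n/\log^2n$, and came within a factor $\log n$ in general. Theorem~\ref{thm2} gives the whole range, which as far as we know is new.

\begin{theorem}\label{thm4}
There is a universal constant $C$ such that, for all $n\ge2$ and $\alpha>0$,
\[
\delta(n,\alpha)\le\frac{C\sqrt{n+\max(\alpha,1/\alpha)}}{n}.
\]
\end{theorem}

\section{Isolated vertices in the Erd\H{o}s--R\'enyi random graph}\label{sec:er}

We show that the generating function of $Y$ has only real zeros. This route to normal approximation goes back to \citet{Harper}, and \citet{VM} took it for the number of empty cells in an occupancy scheme. The step that preserves real zeros is Laguerre's classical argument.

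\begin{proof}[Proof of Theorem~\ref{thm3}]
The probability that all $m$ edges lie inside a given set of $j$ vertices is $p(j)$, where
\[
p(t)=\prod_{i=0}^{m-1}\frac{t(t-1)/2-i}{\binom n2-i}.
\]
Let $\vartheta=x\,d/dx$, so that $\vartheta x^j=jx^j$. Summing $x^{|S|}$ over the vertex sets $S$ that contain every non-isolated vertex, and taking expectations, gives
\begin{equation}\label{gf}
P(x):=\E\{x^{n-Y}(1+x)^Y\}=\sum_{j=0}^n\binom njp(j)x^j=p(\vartheta)(1+x)^n.
\end{equation}
Let $k\le n$ be the least positive integer with $\binom k2\ge m$. The zeros of $p$ are real and smaller than $k$, and they include $0,1,\dots,k-1$. Hence
\[
p(t)=c\,t(t-1)\cdots(t-k+1)\prod_l(t-a_l)
\]
with $c>0$ and all $a_l<k$. As $\vartheta(\vartheta-1)\cdots(\vartheta-k+1)=x^k(d/dx)^k$, the polynomial $P$ is a positive multiple of
\[
\prod_l(\vartheta-a_l)\bigl[x^k(1+x)^{n-k}\bigr].
\]
Now $(\vartheta-a)[x^kq]=x^k[(k-a)q+xq']$. If $a<k$ and the polynomial $q$ has only real zeros $x_i$, then for non-real $x$
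\[
\frac{(k-a)q(x)+xq'(x)}{xq(x)}=\frac{k-a}{x}+\sum_i\frac1{x-x_i}\ne0,
\]
because the imaginary parts of all the terms have the same strict sign. Applying this to one factor $\vartheta-a_l$ at a time shows that $P$ has only real zeros.

Let $g(s)=\E s^Y$. By \eqref{gf}, $P(x)=x^ng(1+1/x)$, so $g$ has only real zeros. None of them is positive and $g(1)=1$, so $g(s)=\prod_i(1-p_i+p_is)$ with $p_i\in(0,1]$. This proves the first claim.

For independent centered $\xi_i$ with total variance $\sigma^2$, the classical Berry--Esseen theorem bounds the Kolmogorov distance between $\sum\xi_i/\sigma$ and $Z$ by $\sum\E|\xi_i|^3/\sigma^3$; see \citet{Shevtsova} for a constant below $1$. Here $|\xi_i|\le1$, so the bound is at most $1/\sigma_{n,m}$. Finally $\sigma_{n,m}^2=\sum p_i(1-p_i)\le\mu_{n,m}$, whence $r_{n,m}\le\sigma_{n,m}$.
\end{proof}

\section{Jack measure on tableaux}\label{sec:jack}

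The growth process of \citet{Kerov} is a Markov chain $\Lambda_1\subset\Lambda_2\subset\cdots$ in which $\Lambda_j$ is a Jack$_\alpha$ distributed partition of $j$. Let $X_j$ be the $\alpha$-content of the $j$th box, so that $X_1=0$ and $Y=X_1+\dots+X_n$. We use the following identities, stated in Lemmas 3.2 and 3.3 of \citet{Fulman06}, where the last is credited to Lassalle:
\begin{gather}
\E(X_j\mid\Lambda_{j-1})=0,\qquad \E(X_j^2\mid\Lambda_{j-1})=\alpha(j-1),\qquad \E(X_n\mid Y)=\frac{2Y}n,\label{j1}\\
\begin{split}
Q_j:=\E(X_j^4\mid\Lambda_{j-1})={}&\alpha^2\binom j2+\alpha(\alpha-1)^2(j-1)\\
&+3\alpha\sum_{i<j}\bigl(X_i^2+(\alpha-1)X_i\bigr).
\end{split}\label{j2}
\end{gather}
The zero bias variable below is that of \citet{FulmanGoldstein}. We couple it to $W$ through quantiles, which yields majorants that are independent of $\Lambda_{n-1}$.

\begin{proof}[Proof of Theorem~\ref{thm4}]
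Transposing diagrams shows that $W$ at $\alpha$ has the law of $-W$ at $1/\alpha$. So we apply Theorem~\ref{thm2} with
\[
\Theta=\{(n,\alpha):n\ge2,\ \alpha\ge1\},\qquad r=r_{n,\alpha}=\frac n{\sqrt{n+\alpha}},\qquad \ov r=2.
\]
Condition (Z1) is clear. Fix $(n,\alpha)\in\cS$, note that $n\ge r^2>4$, and put $\sigma^2=\alpha\binom n2$.

\medskip\noindent\textbf{Condition (Z2).}
Let $V=X_1+\dots+X_{n-1}$ and $T=X_n/\sigma$. Given $\Lambda_{n-1}$, the variable $T$ has mean zero and variance $2/n$; let $T^*$ have the zero bias distribution of this conditional law. Realize $T$ and $T^*$ by evaluating their conditional quantile functions at one uniform variable $U$, independent of $\Lambda_{n-1}$. Then $W^*=V/\sigma+T^*$ satisfies \eqref{zb}, since by \eqref{j1}
\[
\E\{Wf(W)\}=\frac n2\,\E\{Tf(V/\sigma+T)\}=\E f'(W^*).
\]

\medskip\noindent\textbf{Conditions (Z3) and (Z5).}
Put $L=\alpha^2n^2+\alpha^3n=\alpha^2n^3/r^2$. By \eqref{j1} and \eqref{j2}, $\E X_j^4=\E Q_j\le2L$ for $j\le n$. The summands $X_i^2+(\alpha-1)X_i$ in $Q_n$ have constant conditional means given the past, so they are uncorrelated. Each has second moment at most $2(2L+\alpha^3n)\le6L$. Thus $\Var Q_n\le54\alpha^2nL$, and by Chebyshev's inequality the event $F_{\theta,1}=\{Q_n\le3L\}$ satisfies
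\[
\PP[F_{\theta,1}^c]\le54\alpha^2n/L\le54/n\le54/r^2.
\]
Using $\sigma^2\ge\alpha n^2/4$, and then \eqref{zb} with $f(x)=x^3$,
\begin{equation}\label{j3}
\E(T^4\mid\Lambda_{n-1})\le\frac{16}{nr^2}\frac{Q_n}L,\qquad
\E(T^{*2}\mid\Lambda_{n-1})=\frac n6\,\E(T^4\mid\Lambda_{n-1})\le\frac8{3r^2}\frac{Q_n}L.
\end{equation}
Let $\cF_\theta=\sigma(U)$ and $\eta=\min(U,1-U)$. Every quantile function $q$ is monotone, so $\eta|q(U)|^s\le\int_0^1|q(u)|^s\,du$ for $s>0$. Hence, on $F_{\theta,1}$, \eqref{j3} gives $T^4\le48/(\eta r^4)$ and $T^{*2}\le8/(\eta r^2)$, and so
\[
\frac{|Y-V|}\sigma=|T|\le\ov B:=\frac3{r\eta^{1/4}},\qquad
|D|=|T^*-T|\le\ov D:=\frac6{r\eta^{1/2}}.
\]
As $\E\eta^{-3/4}<\infty$, we have $\E\ov D=\bigo(r^{-1})$ and $\E\{\ov D\,\ov B\}=\bigo(r^{-2})$. Also $\E D^2\le4/n+2\E T^{*2}\le15/r^2$ by \eqref{j3}. The Cauchy--Schwarz inequality now gives $\E|DW|=\bigo(r^{-1})$ and $\E\{|D|;F_{\theta,1}^c\}=\bigo(r^{-2})$.

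\medskip\noindent\textbf{Conditions (Z4) and (G7).}
Since $V$ is independent of $U$, \eqref{law} holds with $\Psi=(n-1,\alpha)$ and $F_{\theta,2}=\Omega$. Moreover $r_\theta/r_\Psi\le n/(n-1)\le2$ and $\sigma_\theta^2/\sigma_\Psi^2=n/(n-2)\le2$.
\end{proof}

\begin{remark}
Here $\E\ov D^2=\infty$, so this verification relies on the weakened form of (Z5).
\end{remark}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proof}

We first put the two sets of hypotheses in the same notation, omitting $\theta$ from $\E_\theta$, $F_{\theta,1}$ and $F_{\theta,2}$. For a Stein coupling let $K=GD$ and $\ov K=\ov G\,\ov D$, and let $\nu$ be Lebesgue measure on $[0,1]$. For a zero bias coupling let $K=\ov K=1$, and let $\nu$ be the unit mass at $1$. In both cases, for $\theta\in\cS$, we have $|K|\le\ov K$ on $F_1$ and
\begin{equation}\label{id}
\E\{Wf(W)\}=\E\Bigl\{K\int f'(W+sD)\,\nu(ds)\Bigr\}
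\end{equation}
for all bounded $f$ with a bounded continuous derivative. The hypotheses provide a constant $A\ge\max(1,\ov r)$ such that, for all $\theta\in\cS$,
\begin{gather}
\E\bigl|\E(1-K\mid W)\bigr|,\quad \E\{(1+|W|)|KD|\},\quad \E\{\ov K\,\ov D\}\ \le\ A/r_\theta,\label{h1}\\
\E\{|KD|;(F_1\cap F_2)^c\},\quad \E\{\ov K\,\ov D\,\ov B;F_2\}\ \le\ A/r_\theta^2,\label{h2}\\
r_\theta\le Ar_\Psi\ \text{ a.s.\ on }F_2,\qquad
\sigma_\theta\le A\sigma_\Psi\ \text{ a.s.\ on }F_2\cap\{\Psi\in\cS\}.\label{h3}
\end{gather}
These restate the conditions directly, except that in the zero bias case we also use $\E|D|\le\E\ov D+\E\{|D|;F_1^c\}$ and $r_\theta>\ov r$.

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
We show that $\delta(\theta)\le32A^2/r_\theta$. Fix $N>0$ and put $\rho_\theta=r_\theta\wedge N$. Then \eqref{h1}--\eqref{h3} remain true with $\rho$ in place of $r$, and
\[
M=\max\Bigl\{A,\ \sup_{\theta\in\Theta}\rho_\theta\,\delta(\theta)\Bigr\}
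\]
is finite because $\delta\le1$. It suffices to prove that
\begin{equation}\label{goal}
\rho_\theta\,\delta(\theta)\le M/2+16A^2\qquad\text{for all }\theta\in\Theta.
\end{equation}
Indeed, this gives $M\le M/2+16A^2$, hence $M\le32A^2$, and we let $N\to\infty$. Outside $\cS$ we have $\rho_\theta\le A$, so \eqref{goal} holds there. Fix $\theta\in\cS$, and put $\rho=\rho_\theta$ and $\eps=M/\rho$.

\paragraph{Short intervals.}
Let $\widetilde V=(V-\mu_\theta)/\sigma_\theta$. Almost surely on $F_2$, every interval $J$ satisfies
\begin{equation}\label{conc}
\PP_\theta[\widetilde V\in J\mid\cF_\theta]\le A|J|+2M/\rho_\Psi\le A|J|+2A\eps.
\end{equation}
If $\Psi\in\cS$, then by \eqref{law} and \eqref{h3} the left side is the $\PP_\Psi$-probability that $W$ lies in an interval of length at most $A|J|$. This is at most $A|J|+2\delta(\Psi)$, and $\delta(\Psi)\le M/\rho_\Psi$. If $\Psi\notin\cS$, the first inequality is trivial, as $\rho_\Psi\le A\le M$. The second inequality is \eqref{h3}.

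\paragraph{The Stein equation.}
For $z\in\R$, let $h$ equal $1$ on $(-\infty,z]$, equal $0$ on $[z+\eps,\infty)$, and be linear in between. Equation \eqref{stein} is solved by
\[
f(w)=e^{w^2/2}\int_{-\infty}^w\bigl(h(t)-\E h(Z)\bigr)e^{-t^2/2}\,dt.
\]
The same integral over all of $\R$ vanishes, so
\[
|f(w)|\le e^{w^2/2}\int_{|w|}^\infty e^{-t^2/2}\,dt\le\min(2,1/|w|).
\]
By \eqref{stein}, $f'$ is continuous and $|f'|\le2$. Also by \eqref{stein},
\begin{align*}
|f'(w+t)-f'(w)|&\le|tf(w+t)|+|w||f(w+t)-f(w)|+|h(w+t)-h(w)|\\
&\le2(1+|w|)|t|+\frac1\eps\int_{-|t|}^{|t|}\I[z\le w+u\le z+\eps]\,du.
\end{align*}
From \eqref{stein} and \eqref{id},
\[
\E h(W)-\E h(Z)=\E\{(1-K)f'(W)\}-\E\Bigl\{K\int\bigl(f'(W+sD)-f'(W)\bigr)\nu(ds)\Bigr\}.
\]
Hence the first two bounds in \eqref{h1} give
\begin{equation}\label{main}
|\E h(W)-\E h(Z)|\le\frac{4A}\rho+\frac R\eps,
\end{equation}
where
\[
R=\E\Bigl\{|K|\int_{-|D|}^{|D|}\I[z\le W+u\le z+\eps]\,du\Bigr\}.
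\]

\paragraph{Bounding $R$.}
By \eqref{h2}, the complement of $F_1\cap F_2$ contributes at most $2A/\rho^2$ to $R$. On $F_1$ we have $|K|\le\ov K$, $|D|\le\ov D$ and $|W-\widetilde V|\le\ov B$. We insert these bounds and then discard the indicator of $F_1$. Since $\ov K$, $\ov D$, $\ov B$ and $F_2$ are $\cF_\theta$-measurable, we may condition on $\cF_\theta$ and apply \eqref{conc} to an interval of length $\eps+2\ov B$:
\begin{align*}
R&\le\frac{2A}{\rho^2}+\E\Bigl\{\ov K\int_{-\ov D}^{\ov D}\PP_\theta\bigl[z-\ov B\le\widetilde V+u\le z+\eps+\ov B\bigm|\cF_\theta\bigr]du\,;F_2\Bigr\}\\
&\le\frac{2A}{\rho^2}+\E\bigl\{2\ov K\,\ov D\,(2A\ov B+3A\eps);F_2\bigr\}\\
&\le\frac{2A+4A^2}{\rho^2}+\frac{6A^2\eps}\rho\le\frac{12A^2\eps}\rho.
\end{align*}
The last line uses \eqref{h1}, \eqref{h2} and $1/\rho\le\eps$.

So the right side of \eqref{main} is at most $16A^2/\rho$, for every $z$. Since $\I_{(-\infty,z]}\le h\le\I_{(-\infty,z+\eps]}$ and the normal density is less than $1/2$,
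\[
\delta(\theta)\le\frac{16A^2}\rho+\frac\eps2=\frac{16A^2+M/2}\rho,
\]
which is \eqref{goal}.
\end{proof}

\end{document}
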